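\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\hh}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\KK}{\mathcal K_0}
\newcommand{\WW}{\mathcal W}
\newcommand{\II}{\mathcal I}
\newcommand{\MM}{\mathcal M}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathbb T}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\eqc}{E_{\mathrm{qc}}}
\newcommand{\nf}[1]{\|#1\|_{\mathrm f}}
\newcommand{\dd}{\,\mathrm d}
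\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Second-order quasi-classical asymptotics]{Second-Order Asymptotics of the Ground State Energy in the Quasi-Classical Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For particles coupled to a Bose field as in the Nelson, polaron and Pauli-Fierz models, Correggi, Falconi and Olivieri proved that the ground state energy converges, as the field becomes classical, to the minimum of a quasi-classical functional. We determine the next term. For trapped particles it is the infimum of a Bogoliubov energy over the quasi-classical minimizers. No assumption is added: the field may be massless, and the minimizers may be degenerate and non-isolated. For the Nelson and polaron models we also obtain the second term without a trap. This covers bosons with a long-range coupling in any symmetric, uniformly locally integrable potential. At the borderline of the long-range condition, a logarithm appears and the expansion is false.
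\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

A Bose field with many weak excitations acts on quantum particles almost as a classical field does. This is the \emph{quasi-classical regime}, in which the commutation relations of the field carry a small parameter $\eps$. It was shown in \cite[Thm.~1.3]{CFO} that the ground state energy $E_\eps$ then converges to a quasi-classical energy $\eqc$. Our subject is the first quantum correction to this limit.

We use the setting of \cite{CFO}. The Hilbert space is $\mathscr X\otimes\mathcal G(\hh)$, where $\mathscr X=L^2(\R^{dN})$, $d\le3$, and $\mathcal G(\hh)$ is the bosonic Fock space over a separable space $\hh$, with vacuum $\Omega$. For $0<\eps\le1$ put $a_\eps^\sharp=\sqrt\eps\,a^\sharp$ and $A_\eps(\lambda)=a_\eps^\dagger(\lambda)+a_\eps(\lambda)$. The Hamiltonian, defined as a quadratic form, is
\[
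H_\eps=\KK+\Hf+H_I,\qquad \KK=-\sum_{j=1}^N\Delta_j+\WW,\qquad \Hf=\eps\dd\Gamma(\omega),
\]
where $0\le\WW\in L^1_{\rm loc}(\R^{dN})$ and $\omega\geq0$ is self-adjoint and injective. We set $E_\eps=\inf\spec H_\eps$. There are three choices of interaction.
\begin{enumerate}[(a)]
\item \emph{Nelson model}: $H_I=\sum_jA_\eps(\lambda(x_j))$, with $\lambda,\omega^{-1/2}\lambda\in L^\infty(\R^d;\hh)$.
\item \emph{Polaron}: the same expression, with $\hh=L^2(\R^d)$, $\omega=1$ and $\lambda(x;k)=\sqrt\alpha\,|k|^{-(d-1)/2}e^{-ik\cdot x}$.
\item \emph{Pauli-Fierz model}: $d=3$, $\KK$ has kinetic energy $-\sum_j\Delta_j/2m_j$, and
\[
\KK+H_I=\sum_j\tfrac1{2m_j}\big(-i\nabla_j+\mathsf q\,A_\eps(\boldsymbol\lambda_j(x_j))\big)^2+\WW .
\]
Here $\nabla\cdot\boldsymbol\lambda_j=0$, and the components of $\boldsymbol\lambda_j$ and $\omega^{\pm1/2}\boldsymbol\lambda_j$ lie in $L^\infty(\R^3;\hh)$.
\end{enumerate}
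In (a) and (b), if $\WW$ is permutation symmetric, we also allow $\mathscr X$ to be the symmetric subspace, and then we speak of \emph{bosons}. We write $H_I=\Phi+\Theta$, with $\Phi$ linear and $\Theta$ quadratic in the field, so that $\Theta=0$ in (a) and (b). The form of an operator $A$ is denoted by $A[\Psi',\Psi]$, and $A[\Psi]=A[\Psi,\Psi]$.

\subsection{Quasi-classical and Bogoliubov energies}

For $z\in\hh$, let $V_z$ be obtained from $H_I$ by substituting $2\Re\langle z,\omega^{-1/2}\lambda\rangle$ for $A_\eps(\lambda)$. Our $z$ is thus $\omega^{1/2}$ times the classical field of \cite{CFO}. Put
\[
e(z)=\inf\spec(\KK+V_z),\qquad \II(z)=e(z)+\|z\|^2,\qquad \eqc=\inf_{\hh}\II .
\]
Let $\MM_\delta=\{z:\II(z)\le\eqc+\delta\}$, so that $\MM=\MM_0$ is the set of minimizers, and let $h_z=\KK+V_z-e(z)\ge0$. In case (c) the diamagnetic inequality gives $\MM=\{0\}$, and only $z=0$ will be used.

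\begin{definition}[Bogoliubov energy]
Suppose that $e(z)$ is a simple isolated eigenvalue. Let $\psi_z$ be a real normalized eigenfunction, and let $R_z$ be the inverse of $h_z$ on $\psi_z^\perp$, extended by $R_z\psi_z=0$. On Fock space define
\[
\TT_z[\Xi]=\big\|R_z^{1/2}\Phi(\psi_z\otimes\Xi)\big\|^2,\qquad \Theta_z[\Xi]=\Theta[\psi_z\otimes\Xi],
\]
and, for $0<t\le1$,
\[
\BB_t(z)=\eps^{-1}\inf_{\|\Xi\|=1}(\Hf+\Theta_z-t\TT_z)[\Xi],\qquad \BB=\BB_1 .
\]
\end{definition}

The three forms are quadratic in the field and proportional to $\eps$, so $\BB_t$ does not depend on $\eps$. For the polaron and $z\in\MM$, separating the oscillators gives the familiar value $\BB(z)=\frac12\tr(\sqrt{\mathsf H_z}-1)$, where $2\mathsf H_z$ is the Hessian of $\II$ on fields that are real in position space. We shall not need this formula.

\subsection{The ground state energy to second order}

\begin{thm}[Trapped particles]\label{thm:trap}
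Let $\KK$ have compact resolvent. Then, in each of the models (a)--(c), $\BB$ is defined and bounded from below on $\MM\neq\varnothing$, and
\[
E_\eps=\eqc+\eps\inf_{z\in\MM}\BB(z)+o(\eps)\qquad\text{as }\eps\to0 .
\]
In case (c) it is enough that $\inf\spec\KK$ be an isolated eigenvalue.
\end{thm}

Nothing is assumed about the structure of $\MM$ or about the Hessian of $\II$. Without a trap, $\MM$ may be empty, and the correction has to be computed along minimizing sequences. For (a) and (b) we consider two conditions.
\begin{itemize}
\item[(G)] There are $\delta_0,\gamma>0$ such that, for all $z\in\MM_{\delta_0}$, $e(z)$ is a simple eigenvalue at distance at least $\gamma$ from the rest of the spectrum of $\KK+V_z$.
\item[(U)] $\|\one_{\omega>s}\lambda\|_{L^\infty(\R^d;\hh)}\to0$ as $s\to\infty$. This is trivially true in case (b).
\end{itemize}

\begin{thm}[Non-trapped particles]\label{thm:gen}
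In cases (a) and (b), assume (G) and (U). Then
\begin{equation}\label{eq:main}
E_\eps=\eqc+\eps E_1+o(\eps),\qquad E_1:=\lim_{t\uparrow1}\,\lim_{\delta\downarrow0}\,\inf_{z\in\MM_\delta}\BB_t(z)\in(-\infty,0].
\end{equation}
\end{thm}

Both limits are monotone. We call the coupling \emph{translation invariant} if $\hh=L^2(\R^d)$, $\omega=\omega(k)$ and $\lambda(x;k)=\lambda_0(k)e^{-ik\cdot x}$. In that case (U) is automatic. We call such a coupling \emph{long-range} if
\begin{equation}\label{eq:LR}
|k|^{d-2}\,|\lambda_0(k)|^2/\omega(k)\longrightarrow\infty\qquad\text{as }k\to0 .
\end{equation}
Examples are the polaron in every dimension, and the three-dimensional massless Nelson model with $\omega=|k|$ and $\lambda_0\sim|k|^{-1/2}$ near $k=0$.

\begin{thm}[Translation invariant couplings]\label{thm:ti}
For a translation invariant coupling, (G) and therefore \eqref{eq:main} hold in each of the following situations.
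\begin{enumerate}[(i)]
\item The particles are bosons, the coupling is long-range, and $\sup_X\int_{B(X,1)}\WW<\infty$.
\item $N=1$, $\lambda_0\ne0$ a.e., and $\eqc<\inf\spec\KK$. The last inequality holds for every $\WW$ if the coupling is long-range.
\end{enumerate}
\end{thm}

Part (i) allows arbitrary bounded external potentials and Coulomb repulsion, and it requires no binding condition. One might hope for \eqref{eq:main} under the hypotheses of \cite{CFO} alone. This is false, and \eqref{eq:LR} cannot be weakened to a positive lower bound.

\begin{proposition}[Failure of the expansion]\label{pro:fail}
In case (a), let $N=1$, $\WW=0$, $\omega=1$ and $\lambda_0(k)=\alpha|k|^{1-d/2}\one_{|k|\le1}$, with $\alpha>0$ small. Then there is $c>0$ such that $E_\eps\le\eqc-c\,\eps\log(1/\eps)$.
\end{proposition}

\begin{remark}[Earlier results]
The leading order for the polaron goes back to Donsker--Varadhan \cite{DV} and Lieb--Thomas \cite{LT}. See \cite{AH} for several polarons in external fields, \cite{FOR} for another proof of the convergence in Nelson-type models, and \cite{BFP} for an expansion at fixed $\eps$ and small coupling.

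The closest results concern a single polaron. Frank and Seiringer \cite{FS} found the second term in a bounded domain, assuming a unique non-degenerate minimizer. It was then obtained on a torus \cite{FeS}, and in $\R^3$ without potential by Brooks and Seiringer \cite{BS}. In these two cases the degeneracy comes only from translations. For higher orders in a domain see \cite{BM}. These works bound the remainder by a power of $\eps$, which we do not. We know of no earlier second-order result for the models (a) and (c). That the least zero-point energy among the minimizers is the relevant one is known in finite dimensions, through Melin's inequality \cite{Me,De}.
\end{remark}

The main work is the lower bound. We send a small fraction $\theta$ of the field through a beam splitter and measure it. This preserves the energy exactly, provided $\eps$ is replaced by $\eps/(1-\theta)$. A first measurement locates the field near an approximate minimizer. A second one allows us to add, at negligible cost, a penalty which removes the degeneracy of that minimizer. The outcome is a recursive inequality for $(\eqc-E_\eps)/\eps$.

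Measuring a small part of a system is the idea behind quantitative de Finetti theorems \cite{CKMR}. We also use Stein's integration by parts \cite{St}, the commutator method of Lieb and Yamazaki \cite{LY}, and localization in Fock space as in \cite{LNSS,FS}.

Section~\ref{sec:cl} treats the quasi-classical problem, Section~\ref{sec:en} proves Theorem~\ref{thm:gen}, and Section~\ref{sec:models} contains the remaining proofs.

\section{The Quasi-Classical Minimization Problem}\label{sec:cl}

\subsection{A common form for the interactions}

Put $b(u)=a_\eps(\omega^{1/2}u)$ and $\phi(u)=b(u)+b^\dagger(u)$. For $\Psi$ in the form domain of $\Hf$, define the $\hh$-valued vector $b\Psi$ by $\langle u\otimes\Psi',b\Psi\rangle=\langle\Psi',b(u)\Psi\rangle$. Then $\|b\Psi\|^2=\Hf[\Psi]$, and $b(u)\Psi$ makes sense for every $u\in\hh$. Let
\[
K=\KK+1,\qquad\|\Psi\|_K^2=K[\Psi],\qquad\nf\Psi^2=(\Hf+\eps)[\Psi].
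\]
For $f:\R^{dN}\to\hh$ let $|f|_*=\|f\|_\infty+\|\omega^{1/2}f\|_\infty$. The commutation relations give
\begin{equation}\label{eq:phi}
\|\phi(f)\Psi\|\le2\|b(f)\Psi\|+\sqrt\eps\,\|\omega^{1/2}f\|_\infty\|\Psi\|\le2|f|_*\nf\Psi .
\end{equation}
In all three models
\begin{equation}\label{eq:Phi}
\Phi[\Psi',\Psi]=\sum_{\ell=0}^{dN}\Big(\langle D_\ell\Psi',\phi(f_\ell)\Psi\rangle+\langle\phi(f_\ell)\Psi',D_\ell\Psi\rangle\Big),
\end{equation}
with $D_0=\frac12$, $|f_\ell|_*<\infty$ and $\|D_\ell\Psi\|\le\|\Psi\|_K$. We identify $\ell\ge1$ with a pair $(j,s)$, labelling a particle and a direction.
\begin{enumerate}[(a)]
\item Here $f_0=\sum_j\omega^{-1/2}\lambda(x_j)$ and the other terms vanish.
\item For any $\Lambda\ge1$ we may take $f_0=\sum_j\one_{|k|\le\Lambda}\lambda(x_j)$, $D_\ell=\partial_\ell$ and $f_\ell=-ik_s|k|^{-2}\one_{|k|>\Lambda}\lambda(x_j)$, as in \cite{LY}. Then $|f_\ell|_*\le C\Lambda^{-1/2}$ for $\ell\ge1$. Unless stated otherwise, $\Lambda$ is large and fixed.
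\item Here $f_0=0$, $D_\ell=-i(2m_j)^{-1/2}\partial_\ell$, $f_\ell=\mathsf q(2m_j)^{-1/2}\omega^{-1/2}\lambda_{j,s}(x_j)$, and $\Theta[\Psi]=\sum_\ell\|\phi(f_\ell)\Psi\|^2$.
\end{enumerate}
From \eqref{eq:phi} we obtain, uniformly in $\eps$,
\begin{gather}
c(K+\Hf)-C\le H_\eps\le C(K+\Hf),\label{eq:coer}\\
\|K^{-1/2}\Phi(\psi\otimes\Xi)\|\le C\max_\ell|f_\ell|_*\,\|\psi\|_K\nf\Xi .\label{eq:off}
\end{gather}
The classical analogue of \eqref{eq:coer} shows that each $\MM_\delta$ is bounded. Set
\[
B_\psi=\sum_\ell\int2\Re\big(\overline{D_\ell\psi}\,\psi\big)f_\ell\dd X\in\hh,\qquad\text{so that}\qquad\Phi[\psi\otimes\Xi]=\phi(B_\psi)[\Xi].
\]
In cases (a) and (b), $V_z[\psi]=2\Re\langle z,B_\psi\rangle$. Completing the square in $z$ gives, for normalized $\psi$,
\begin{equation}\label{eq:sq}
\KK[\psi]-\|B_\psi\|^2\ge\eqc,\qquad\|z+B_\psi\|^2\le\II(z)-\eqc+h_z[\psi].
\end{equation}

\subsection{Approximate minimizers}

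In this subsection we consider (a) and (b), assume (G), and take $z\in\MM_{\delta_0}$. All constants are uniform in $z$. We have $\frac12K-C\le h_z\le CK$ and $|V_w|\le C\|w\|K$. Hence, with $P_z=|\psi_z\rangle\langle\psi_z|$,
\begin{equation}\label{eq:gap}
\|\psi_z\|_K\le C,\qquad h_z+P_z\ge cK,\qquad\|K^{1/2}R_zK^{1/2}\|\le C .
\end{equation}
Let $(\mathsf e_n)$ be a real orthonormal basis of $\mathscr X$, and put
\[
u_n=\sum_\ell\int\big((D_\ell R_z^{1/2}\mathsf e_n)\,\psi_z+(R_z^{1/2}\mathsf e_n)\,D_\ell\psi_z\big)f_\ell\dd X .
\]
The scalar functions in this formula are real, and the operators $D_\ell R_z^{1/2}$ are bounded. Thus \eqref{eq:Phi} and Parseval's identity give
\begin{equation}\label{eq:un}
\TT_z[\Xi]=\sum_n\|\phi(u_n)\Xi\|^2,\qquad\sum_n\big(\|u_n\|^2+\|\omega^{1/2}u_n\|^2\big)\le C,
\end{equation}
as well as $\tau_z(w):=\|R_z^{1/2}V_w\psi_z\|^2=\sum_n(2\Re\langle u_n,w\rangle)^2$.

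\begin{lemma}[Perturbation theory]\label{lem:pert}
For $z,z'\in\MM_{\delta_0}$ and $\|w\|$ small,
\begin{gather}
|\TT_z-\TT_{z'}|\le C\|z-z'\|^{1/2}(\Hf+\eps),\label{eq:cont}\\
\II(z+w)=\II(z)+2\Re\langle z+B_{\psi_z},w\rangle+\|w\|^2-\tau_z(w)+O(\|w\|^3).\label{eq:taylor}
\end{gather}
\end{lemma}

\begin{proof}
We have $|h_z-h_{z'}|\le C\|z-z'\|K$, so $h_z[\psi_{z'}]\le C\|z-z'\|$. By \eqref{eq:gap}, $\|\psi_z-\psi_{z'}\|_K\le C\|z-z'\|^{1/2}$ for a suitable choice of sign. Since $R_z=(h_z+P_z)^{-1}-P_z$, the resolvent identity gives the same bound for $\|K^{1/2}(R_z-R_{z'})K^{1/2}\|$. Now \eqref{eq:cont} follows from \eqref{eq:off}.

Let $\widetilde V=V_w-V_w[\psi_z]$. On $\psi_z^\perp$ we have $|\widetilde V|\le C\|w\|h_z$. Completing the square in the component along $\psi_z^\perp$ gives $h_z+\widetilde V\ge-(1-C\|w\|)^{-1}\tau_z(w)$. The trial function $\psi_z-R_zV_w\psi_z$ gives the matching upper bound in \eqref{eq:taylor}.
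\end{proof}

\begin{lemma}[Stability]\label{lem:stab}
For every $t\in(0,1)$ there is $\delta>0$ such that $t\TT_z\le\Hf+C\eps$ for all $z\in\MM_\delta$, with $C$ independent of $t$. In particular $-C\le E_1\le0$.
\end{lemma}

\begin{proof}
Add \eqref{eq:taylor} for $w$ and $-w$, with $\|w\|=\delta^{1/3}$, and use $\II\ge\eqc$. By homogeneity, $\tau_z(w)\le(1+C\delta^{1/3})\|w\|^2$ for all $w$. So $t\tau_z\le\|\cdot\|^2$ if $\delta$ is small. By duality, the real matrix $\Re\langle u_n,u_m\rangle$ is then bounded above by $1/(4t)$.

Let $\Xi$ be normalized and $\phi_n=\phi(u_n)$. The commutation relations give
\begin{align*}
2\Re\langle\phi_n\Xi,b(u_n)\Xi\rangle&=\|\phi_n\Xi\|^2-\eps\|\omega^{1/2}u_n\|^2,\\
|\operatorname{Im}\langle\phi_n\Xi,\phi_m\Xi\rangle|&\le\eps\|\omega^{1/2}u_n\|\|\omega^{1/2}u_m\| .
\end{align*}
For any finite sum over $n$ we obtain from \eqref{eq:un}
\[
0\le\Big\|b\Xi-2t\sum_nu_n\otimes\phi_n\Xi\Big\|^2\le\Hf[\Xi]-2t\sum_n\|\phi_n\Xi\|^2+t\sum_n\|\phi_n\Xi\|^2+C\eps .
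\]
This proves the first claim. Testing with the vacuum shows that $\BB_t\le0$.
\end{proof}

\section{Ground State Energies in the Quasi-Classical Regime}\label{sec:en}

In this section we are either in cases (a), (b) with (G) and $z\in\MM_{\delta_0}$, or in case (c) with $z=0$ and $e(0)$ simple and isolated. The bounds \eqref{eq:gap} hold in both situations. We put $\widetilde\Phi=\Phi-\phi(B_{\psi_z})$, which is again of the form \eqref{eq:Phi} and satisfies $\widetilde\Phi[\psi_z\otimes\Xi]=0$. In case (c), $B_{\psi_0}=0$ because $\psi_0$ is real.

For $z\in\operatorname{Ran}\omega^{1/2}$ there is a Weyl operator $W_z$ which preserves the form domain and satisfies $W_z^*bW_z=b+z$. It gives
\begin{equation}\label{eq:shift}
W_z^*H_\eps W_z=\II(z)+h_z+\Hf+\widetilde\Phi+\Theta+2\Re\,b(z+B_{\psi_z}).
\end{equation}
This range is dense, so by continuity the right side is bounded below by $E_\eps$ for all the $z$ under consideration. In cases (a) and (b), testing with $\psi_z\otimes\Omega$ shows that
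\[
\Delta_\eps:=\eqc-E_\eps\ge0 .
\]

\subsection{Localization and elimination of the particles}

Let $r>0$ be small and $\eps\le r^4$. We split $\hh$ by the spectral projections $\one_{\omega\le r^{-2}}$ and $\one_{\omega>r^{-2}}$, and write accordingly $f=f^<+f^>$, $\Hf=\Hf^<+\Hf^>$ and $\Phi=\Phi^<+\Phi^>$. Fix smooth real functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ on $[0,1]$ and $\chi_2=1$ on $[2,\infty)$. From now on $\chi_i$ stands for the operator $\chi_i(\Hf^</r^2)$. Note that $\|\chi_2\Psi\|\le r^{-1}\nf\Psi$.

\begin{lemma}[Localization]\label{lem:ims}
We have $\|[b,\chi_i]\Psi\|\le C_r\eps\nf\Psi$. Moreover, $\big|\sum_iA[\chi_i\Psi]-A[\Psi]\big|$ is at most
\begin{itemize}
\item $C_r\eps\|\Psi\|_K\nf\Psi$, if $A=\widetilde\Phi$ or $A=2\Re\,b(g)$ with $\|g\|\le C$;
\item $C_r\eps\nf\Psi^2$, if $A=\Theta$ or $A=\TT_z$.
\end{itemize}
\end{lemma}

\begin{proof}
Conjugation by $e^{is\Hf^<}$ turns $b$ into $Ub$ and $\phi(f)$ into $\phi(U^*f)$. Here $U$ is a unitary function of $\omega$ with $\|U-1\|\le|s|\eps r^{-2}$. Represent $\chi_1$ and $1-\chi_2$ as Fourier integrals. This gives the first bound and, by \eqref{eq:phi}, also $\|[\phi(f),\chi_i]\Psi\|\le C_r\eps|f|_*\nf\Psi$. The remaining bounds follow by commuting the $\chi_i$ through the field operators and using $\chi_1^2+\chi_2^2=1$.
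\end{proof}

\begin{lemma}[Elimination of the particles]\label{lem:fesh}
Let $\Psi=\psi_z\otimes\Xi+\Psi^\perp$, with $P_z\Psi^\perp=0$, lie in the spectral subspace $\{\Hf^<\le3r^2\}$. Then
\begin{gather}
|\widetilde\Phi[\Psi^\perp]|+r^{-1}\Theta[\Psi^\perp]\le Cr\,(h_z+\Hf)[\Psi^\perp],\label{eq:cubic}\\
(h_z+\Hf+\widetilde\Phi+\Theta)[\Psi]\ge\big(\Hf+(1-r)\Theta_z-(1+Cr)\TT_z\big)[\Xi]+r\,h_z[\Psi^\perp].\label{eq:fesh}
\end{gather}
\end{lemma}

\begin{proof}
We have $\|b(f^<)\Psi^\perp\|\le\sqrt3\,r|f|_*\|\Psi^\perp\|$ and $\|f^>\|_\infty\le r|f|_*$. So \eqref{eq:phi} gives
\[
\|\phi(f)\Psi^\perp\|\le Cr|f|_*\,(\Hf+1)[\Psi^\perp]^{1/2}.
\]
Together with $\|\Psi^\perp\|_K^2\le Ch_z[\Psi^\perp]$ this proves \eqref{eq:cubic}. The forms $h_z$ and $\Hf$ do not couple the two components of $\Psi$, while
\[
|\widetilde\Phi[\Psi^\perp,\psi_z\otimes\Xi]|\le h_z[\Psi^\perp]^{1/2}\,\TT_z[\Xi]^{1/2},\qquad\Theta[\Psi]\ge(1-r)\Theta_z[\Xi]-r^{-1}\Theta[\Psi^\perp].
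\]
Use \eqref{eq:cubic}, set aside $r\,h_z[\Psi^\perp]$, and complete the square in $h_z[\Psi^\perp]^{1/2}$.
\end{proof}

\subsection{Energy upper bound}

\begin{proposition}[Energy upper bound]\label{pro:up}
Let $\overline E=\limsup_{\eps\to0}(E_\eps-\eqc)/\eps$.
\begin{enumerate}[(i)]
\item For every $z\in\MM$, $\overline E\le\BB(z)$.
\item In cases (a) and (b), if (U) holds, then $\overline E\le E_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:sq}, the last term of \eqref{eq:shift} vanishes. Fix a normalized $\Xi$ and a vector $\Psi^\perp$, both in the form domain and independent of $\eps$. On $\psi_z\otimes\Xi+\sqrt\eps\,\Psi^\perp$, the form $h_z+\Hf+\widetilde\Phi+\Theta$ equals
\[
\eps\Big((\Hf+\Theta_z)[\Xi]+h_z[\Psi^\perp]+2\Re\,\Phi[\Psi^\perp,\psi_z\otimes\Xi]\Big)_{\eps=1}+O(\eps^{3/2}).
\]
The infimum of the last two terms in the bracket over $\Psi^\perp$ is $-\TT_z[\Xi]$. This proves (i).

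(ii) Fix $t<1$ and $\nu\in(0,1)$, and let $E_1(t)=\lim_{\delta\downarrow0}\inf_{\MM_\delta}\BB_t$. For each $\eps$ choose $z\in\MM_{\eps^2}$ and a normalized $\Xi$ with $(\Hf-t\TT_z)[\Xi]\le\eps(E_1(t)+\nu)$. Lemma~\ref{lem:stab}, applied with $(1+t)/2$, gives $\nf\Xi^2\le C\eps$. From here on, constants may depend on $t$.

Let $\Xi_i=\chi_i\Xi$. Then $\|\Xi_2\|^2\le C_r\eps$, so Lemmas~\ref{lem:ims} and \ref{lem:stab} give
\[
(\Hf-\TT_z)[\Xi_1]\le(\Hf-t\TT_z)[\Xi_1]\le\eps(E_1(t)+\nu)+C_r\eps^2 .
\]
We use the trial state $\Psi=\psi_z\otimes\Xi_1+\Psi^\perp$ with $\Psi^\perp=-R_z\Phi^<(\psi_z\otimes\Xi_1)$. By \eqref{eq:off}, $\|\Psi^\perp\|_K^2\le C\eps$, and so $\|\Psi\|^2=1+O_r(\eps)$. Also
\begin{align*}
h_z[\Psi^\perp]+2\Re\,\Phi[\Psi^\perp,\psi_z\otimes\Xi_1]&=-\TT_z[\Xi_1]+\|R_z^{1/2}\Phi^>(\psi_z\otimes\Xi_1)\|^2\\
&\le-\TT_z[\Xi_1]+C\eps\max_\ell|f_\ell^>|_*^2 .
\end{align*}
Since $\Phi^<$ changes $\Hf^<$ by at most $\eps r^{-2}\le r^2$, the vector $\Psi^\perp$ lies in $\{\Hf^<\le3r^2\}$. Since $\Phi^<$ commutes with $\Hf^>$, we have
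\[
\Hf^>[\Psi^\perp]\le C\|(\Hf^<+\eps)^{1/2}(\Hf^>)^{1/2}\Xi_1\|^2\le Cr^2\eps .
\]
Hence $\Hf[\Psi^\perp]\le Cr^2\eps$, and \eqref{eq:cubic} gives $|\widetilde\Phi[\Psi^\perp]|\le Cr\eps$. Finally, $\|z+B_{\psi_z}\|\le\eps$ by \eqref{eq:sq}, so the last term of \eqref{eq:shift} contributes $O(\eps^{3/2})$. Altogether
\[
\overline E\le E_1(t)+\nu+Cr+C\max_\ell|f_\ell^>|_*^2 .
\]
Let $r\to0$, using (U), and then $\nu\to0$ and $t\uparrow1$.
\end{proof}

\subsection{Energy lower bound}

In this subsection we consider (a) and (b) and assume (G), but not (U).

\begin{proposition}[Energy lower bound]\label{pro:low}
$\liminf_{\eps\to0}(E_\eps-\eqc)/\eps\ge E_1$.
\end{proposition}

Theorem~\ref{thm:gen} follows from this, Proposition~\ref{pro:up}(ii) and Lemma~\ref{lem:stab}. We measure the distance of a state from an approximate minimizer $z$ by the non-negative form
\[
\DD_z[\Psi]=\|(b-z)\Psi\|^2+(\II(z)-\eqc)\|\Psi\|^2,\qquad z\in\hh .
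\]

\subsubsection{Measuring a fraction of the field}

Let $\mathscr C$ be the span of the vectors $\psi\otimes a^\dagger(v_1)\cdots a^\dagger(v_n)\Omega$, with $\|\psi\|_K<\infty$ and $v_j\in\mathscr D(\omega^{1/2})$. It is a form core for $H_\eps$. Fix $\theta\in(0,1)$ and put
\[
\eps'=\eps/(1-\theta),\qquad\sigma=\eps/\theta .
\]
A prime on an operator means that $\eps$ is replaced by $\eps'$. Given $\Psi\in\mathscr C$, let $\kk\subset\hh$ be a subspace of finite dimension $m$ containing the vectors $v_j$ that occur in $\Psi$. For $\zeta\in\kk$ define
\[
\Psi_\zeta=(\pi\sigma)^{-m/2}e^{-\|\zeta\|^2/2\sigma}\,(1-\theta)^{\mathcal N/2}\,e^{a_\eps(\zeta)/\sigma}\,\Psi\in\mathscr C,\qquad\mathcal N=\mathrm d\Gamma(1).
\]
The exponential series is a finite sum. Let $(e_k)$ be an orthonormal basis of $\kk$, let $\zeta_k=\langle e_k,\zeta\rangle$, and let $\mathrm d\zeta$ be Lebesgue measure on $\kk$.

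\begin{lemma}[Partial measurement]\label{lem:meas}\mbox{}
\begin{enumerate}[(i)]
\item $\int A'[\Psi_\zeta]\dd\zeta=A[\Psi]$ for $A=1$, $K$, $\Hf$, $\phi(f)$, $H_\eps$ and $\DD_z$.
\item For every bounded operator $A$ on $\mathscr X$,
\[
\langle\Psi_\zeta,A(a_{\eps'}(e_k)-\zeta_k)\Psi_\zeta\rangle=\sigma\,\partial_{\bar\zeta_k}\langle\Psi_\zeta,A\Psi_\zeta\rangle .
\]
\item $\int\|(a_{\eps'}(v)-\langle v,\zeta\rangle)\Psi_\zeta\|^2\dd\zeta=\sigma\|v\|^2\|\Psi\|^2$ for $v\in\kk$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding the exponential and integrating the monomials in $\bar\zeta$ gives
\[
\int\|\Psi_\zeta\|^2\dd\zeta=\Big\langle\Psi,\sum_j\binom{\mathcal N}j\theta^j(1-\theta)^{\mathcal N-j}\Psi\Big\rangle=\|\Psi\|^2 .
\]
So $\Psi\mapsto(\Psi_\zeta)_\zeta$ is an isometry. It commutes with operators on the particles, and $a_{\eps'}(v)\Psi_\zeta=(a_\eps(v)\Psi)_\zeta$. All the forms in (i) are normally ordered, so (i) follows.

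Write $\Psi_\zeta=e^{-\|\zeta\|^2/2\sigma}Q(\bar\zeta)$, where $Q$ is a polynomial. Then $a_{\eps'}(e_k)Q=\sigma\partial_{\bar\zeta_k}Q$, which gives (ii). Differentiating once more gives
\[
\sigma^2\partial_{\zeta_k}\partial_{\bar\zeta_k}\|\Psi_\zeta\|^2=\|(a_{\eps'}(e_k)-\zeta_k)\Psi_\zeta\|^2-\sigma\|\Psi_\zeta\|^2 .
\]
Integrating, with $e_k$ parallel to $v$, proves (iii).
\end{proof}

\subsubsection{Concentration near approximate minimizers}

Let $\eta\in C_c^\infty(B(0,1))$ be real and normalized in $L^2(\R^{dN})$, and put $\eta_Y(X)=L^{-dN/2}\eta((X-Y)/L)$. The IMS formula reads
\begin{equation}\label{eq:IMS}
\int A[\eta_Y\Psi]\dd Y=A[\Psi]+L^{-2}\|\nabla\eta\|^2\|\Psi\|^2,\qquad A=\KK,\ h_z,\ H_\eps .
\end{equation}
If $\eta_Y^2$ is replaced by its average over the permutations of the particles, \eqref{eq:IMS} holds with ``$\le$'', by convexity.

\begin{lemma}[Concentration]\label{lem:conc}
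Fix $\theta$. For each small $\eps$ there are a normalized $\Psi\in\mathscr C$, a subspace $\kk$ as above and a continuous map $z:\kk\to\hh$ such that
\[
H_\eps[\Psi]\le E_\eps+C\eps^2,\qquad\Delta_\eps+\int\DD'_{z(\zeta)}[\Psi_\zeta]\dd\zeta\xrightarrow[\eps\to0]{}0 .
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:IMS} with $L=1/\eps$, in the symmetrized version for bosons. This gives a normalized $\Psi\in\mathscr C$ with $H_\eps[\Psi]\le E_\eps+C\eps^2$, compactly supported in an open set $O$ of volume at most $C\eps^{-dN}$. For bosons we take $O$ permutation invariant. Let $K_O$ be the Dirichlet realization of $\KK$ in $O$. Then $\tr e^{-K_O}\le\tr e^{\Delta_O}\le C\eps^{-dN}$.

By \eqref{eq:coer}, $\|\Psi\|_K+\nf\Psi\le C$. In case (b) we now leave $\Lambda$ free, and dropping the terms $\ell\ge1$ in \eqref{eq:Phi} costs at most $C\Lambda^{-1/2}$. In case (a) there are no such terms.

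Choose any admissible $\kk$. Put $v=\omega^{1/2}f_0$, $U_\zeta=2\Re\langle\zeta,v(X)\rangle$, $p(\zeta)=\|\Psi_\zeta\|^2$ and $\beta=\eps^{-1/2}$. Define
\[
\mathcal F(\zeta)=-\beta^{-1}\log\tr e^{-\beta(K_O+U_\zeta)},\qquad z=z(\zeta)=-\int f_0(X)\,\varrho_\zeta(X,X)\dd X,
\]
where $\varrho_\zeta$ is the Gibbs state of $K_O+U_\zeta$ at inverse temperature $\beta$. We have $\mathcal F(\zeta)\le\inf\spec(K_O+U_\zeta)$. So Lemma~\ref{lem:meas}(i), and (ii) with $A=\langle v(X),e_k\rangle$, give
\begin{equation}\label{eq:c1}
(\KK+\phi(f_0))[\Psi]=\int(\KK+U_\zeta)[\Psi_\zeta]\dd\zeta\ge\int\mathcal F\,p\dd\zeta .
\end{equation}

By the Gibbs variational principle, the entropy of $\varrho_\zeta$ is at most $\tr\varrho_\zeta K_O+\log\tr e^{-K_O}$. Next, $V_z=2\Re\langle z,f_0\rangle$; in case (b) this holds because $z$ is supported in $|k|\le\Lambda$. Using $\varrho_\zeta$ as a trial state therefore gives $\II(z)\le\tr\varrho_\zeta K_O-\|z\|^2$. Since also $\|z\|\le\|f_0\|_\infty$, we get
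\begin{equation}\label{eq:c2}
\begin{split}
\mathcal F(\zeta)&\ge(1-\beta^{-1})\tr\varrho_\zeta K_O-2\Re\langle\omega^{1/2}z,\zeta\rangle-C\beta^{-1}\log(2/\eps)\\
&\ge\II(z)+\|z\|^2-2\Re\langle\omega^{1/2}z,\zeta\rangle-C_\Lambda\beta^{-1}\log(2/\eps).
\end{split}
\end{equation}

The function $\mathcal F$ is smooth, and $\partial_{\zeta_k}\mathcal F=-\langle\omega^{1/2}z,e_k\rangle$. We use the standard bound on the Duhamel two-point function \cite{DLS}: for bounded self-adjoint $A$, the second derivative of $s\mapsto\log\tr e^{-\beta(H+sA)}$ lies between $0$ and $\beta^2$ times the Gibbs expectation of $A^2$. It gives $|\sum_k\partial_{\zeta_k}\partial_{\bar\zeta_k}\mathcal F|\le\beta\|v\|_\infty^2$. By Lemma~\ref{lem:meas}(ii) with $A=1$ and an integration by parts,
\begin{equation}\label{eq:c3}
\Big|\int\big(\langle\Psi_\zeta,b'(z)\Psi_\zeta\rangle-\langle\omega^{1/2}z,\zeta\rangle\,p\big)\dd\zeta\Big|=\sigma\Big|\int p\sum_k\partial_{\zeta_k}\partial_{\bar\zeta_k}\mathcal F\dd\zeta\Big|\le\sigma\beta\|v\|_\infty^2 .
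\end{equation}
Combine \eqref{eq:c1}--\eqref{eq:c3} and add $\Hf[\Psi]=\int\|b'\Psi_\zeta\|^2\dd\zeta$. The result is
\[
E_\eps+C\eps^2\ge\eqc+\int\DD'_{z(\zeta)}[\Psi_\zeta]\dd\zeta-C\Lambda^{-1/2}-C_{\Lambda,\theta}\sqrt\eps\,\log(2/\eps).
\]
Now let $\Lambda\to\infty$ sufficiently slowly as $\eps\to0$.
\end{proof}

\subsubsection{Removing the degeneracy}

Given $z_0\in\MM_{\delta_0}$, take the vectors $u_n$ of \eqref{eq:un} at $z_0$, and choose $n_0$ with $4\sum_{n>n_0}\|u_n\|^2\le\frac18$. Put
\[
S=4\sum_{n\le n_0}|u_n\rangle\langle u_n|,\qquad\Pi_y[\Psi]=\|S^{1/2}(b-y)\Psi\|^2\quad(y\in\hh).
\]
If $z_0\notin\MM_{\delta_0}$, put $S=0$. In either case $\|S\|\le C$.

Let $z_0\in\MM_{\delta_0}$. From \eqref{eq:un} we get $\tau_{z_0}(w)\le\langle w,Sw\rangle+\frac18\|w\|^2$ and $\TT_{z_0}\le\Pi_0+\frac18\Hf+C\eps$. By Lemma~\ref{lem:pert} and \eqref{eq:sq}, there is therefore $\rho>0$, independent of $z_0$, such that for $\|w\|\le\rho$
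\begin{gather}
\II(z_0+w)-\eqc+\langle w,Sw\rangle\ge\tfrac12\|w\|^2-4(\II(z_0)-\eqc),\label{eq:S2}\\
\Hf+4\Pi_0-4\TT_{z_0+w}\ge-C\eps\qquad\text{if }z_0+w\in\MM_{\delta_0}.\label{eq:S1}
\end{gather}
Let $\mu_\eps=\Delta_\eps+\eps$. By Lemma~\ref{lem:conc}, $\mu_\eps\to0$.

\begin{lemma}[Penalized Hamiltonian]\label{lem:pen}
For $\kappa,\nu\in(0,1)$ there are $M,\eps_0>0$ such that, for all $\eps\le\eps_0$ and $z_0,y\in\hh$,
\[
H_\eps+3\kappa\Pi_y+M\mu_\eps\DD_{z_0}+\nu\eps K\ge\eqc+\eps(E_1-2\nu).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: choice of parameters.} Let $0<\xi\le\kappa/4$ and $t=1-\xi$. Choose $\delta\le\delta_0$ with $\BB_t\ge E_1-\nu/2$ on $\MM_\delta$. Let $z\in\MM_\delta$ satisfy $\|z-z_0\|\le\rho$, with $z_0\in\MM_{\delta_0}$. We have
\[
\Hf+4\xi\Pi_0-(1+\xi)^2\TT_z=(1-\xi)(\Hf-t\TT_z)+\xi(\Hf+4\Pi_0-4\TT_z).
\]
Take first $\xi$ and then $r$ small. By \eqref{eq:S1} and $E_1\le0$,
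\begin{equation}\label{eq:bog}
\Hf+\kappa\Pi_0-(1+Cr)\TT_z\ge\eps(E_1-\nu),
\end{equation}
where $C$ is the constant in \eqref{eq:fesh}. From here on, constants may depend on $\kappa$ and $\nu$.

Let $\Psi$ be normalized and put $s=\II(z_0)-\eqc+\langle y-z_0,S(y-z_0)\rangle$. By the triangle inequality,
\begin{equation}\label{eq:s}
s\le C\DD_{z_0}[\Psi]+2\Pi_y[\Psi].
\end{equation}
Let $s_0<\delta/2$ be a small constant, fixed in Step 2. Suppose $s\ge s_0$. Then \eqref{eq:s} gives $(3\kappa\Pi_y+M\mu_\eps\DD_{z_0})[\Psi]\ge\Delta_\eps$ for $M$ large and $\eps$ small. The claim follows in this case, since $H_\eps\ge\eqc-\Delta_\eps$ and $E_1\le0$. So we assume $s<s_0$.

\emph{Step 2: an almost critical point.} Let $G(z)=\II(z)+\kappa\langle z-y,S(z-y)\rangle$. Then $G\geq\eqc$ and $G(z_0)\le\eqc+s$. For $\|w\|\le\rho$, \eqref{eq:S2} gives
\[
G(z_0+w)-\eqc\ge\tfrac\kappa2\big(\II(z_0+w)-\eqc+\langle w,Sw\rangle\big)-s\ge\tfrac\kappa4\|w\|^2-3s .
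\]
Choose $z\in\operatorname{Ran}\omega^{1/2}$ which minimizes $G$ on the ball $\|z-z_0\|\le\rho$ up to an error $\eps^3$. Then $G(z)\le\eqc+s+\eps^3$. So $z\in\MM_\delta$ for small $\eps$, and
\begin{equation}\label{eq:w}
\|z-z_0\|^2\le C(s+\eps^3).
\end{equation}
Put $g=z+B_{\psi_z}+\kappa S(z-y)$. By \eqref{eq:sq}, $\|g\|^2\le C(s+\eps^3)$. Using $\psi_z$ as a trial function gives
\[
G(z+v)\le G(z)+2\Re\langle g,v\rangle+(1+\|S\|)\|v\|^2 .
\]
If $s_0$ and $\eps$ are small, the choice $v=-g/(1+\|S\|)$ keeps $z+v$ in the ball. Hence $\|g\|^2\le C\eps^3$.

\emph{Step 3: localization around $z$.} Write $\Psi=W_z\widehat\Psi$, and put $\mathsf L=W_z^*H_\eps W_z-\eqc$ and $\mathsf P=W_z^*\Pi_yW_z$. By \eqref{eq:shift},
\[
\mathsf L+\kappa\mathsf P=G(z)-\eqc+h_z+\Hf+\widetilde\Phi+\kappa\Pi_0+2\Re\,b(g).
\]
The form $\Pi_0$ is non-negative and commutes with $P_z$. So \eqref{eq:fesh} and \eqref{eq:bog} give
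\[
(\mathsf L+\kappa\mathsf P)[\chi_1\widehat\Psi]\ge\eps(E_1-\nu)-2\|g\|\nf{\widehat\Psi}\ge\eps(E_1-\nu)-C\eps\nf{\widehat\Psi}^2 .
\]
Here we used $E_1-\nu<0$ and $\nf{\widehat\Psi}\ge\sqrt\eps$. For the other piece,
\[
(\mathsf L+\kappa\mathsf P)[\chi_2\widehat\Psi]\ge-\Delta_\eps\|\chi_2\widehat\Psi\|^2\ge-C\Delta_\eps\nf{\widehat\Psi}^2 .
\]
By Lemma~\ref{lem:ims} and the Cauchy--Schwarz inequality,
\[
\sum_i\mathsf L[\chi_i\widehat\Psi]\le\mathsf L[\widehat\Psi]+\nu\eps\|\Psi\|_K^2+C\eps\nf{\widehat\Psi}^2,\qquad\sum_i\mathsf P[\chi_i\widehat\Psi]\le2\mathsf P[\widehat\Psi]+C\eps^2\nf{\widehat\Psi}^2 .
\]
Therefore
\[
(H_\eps+2\kappa\Pi_y+\nu\eps K)[\Psi]\ge\eqc+\eps(E_1-\nu)-C\mu_\eps\nf{\widehat\Psi}^2 .
\]
Finally, by \eqref{eq:w} and \eqref{eq:s},
\[
\nf{\widehat\Psi}^2=\|(b-z)\Psi\|^2+\eps\le C\big(\DD_{z_0}[\Psi]+\Pi_y[\Psi]+\eps\big).
\]
Since $\mu_\eps\to0$, the claim follows for $M$ large and $\eps$ small.
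\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:low}]
Fix $\theta,\kappa,\nu$. Let $z_0\in\hh$, and let $\Psi\in\mathscr C$ be normalized. Choose $\kk$ so that it also contains $\omega^{1/2}u_n$ for $n\le n_0$. For $\zeta\in\kk$, let $y(\zeta)$ be the vector in the span of these $u_n$ with $\langle u_n,y(\zeta)\rangle=\langle\omega^{1/2}u_n,\zeta\rangle$. If $S=0$, this choice is irrelevant. By Lemma~\ref{lem:meas}(iii) and \eqref{eq:un},
\[
\int\Pi'_{y(\zeta)}[\Psi_\zeta]\dd\zeta=4\sigma\sum_{n\le n_0}\|\omega^{1/2}u_n\|^2\le C\eps/\theta .
\]
Apply Lemma~\ref{lem:pen}, with parameter $\eps'$, to $\Psi_\zeta$ and $y(\zeta)$, and integrate over $\zeta$. By Lemma~\ref{lem:meas}(i), for all small $\eps$ and all $z_0$,
\begin{equation}\label{eq:two}
H_\eps+M\mu_{\eps'}\DD_{z_0}+\nu\eps'K\ge\eqc+\eps'(E_1-2\nu)-C\kappa\eps/\theta\qquad\text{on }\mathscr C .
\end{equation}
The constant $C$ does not depend on $\theta,\kappa,\nu$.

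Now take $\Psi$ and $z(\zeta)$ from Lemma~\ref{lem:conc}. Apply \eqref{eq:two}, with parameter $\eps'$, to $\Psi_\zeta$ and $z_0=z(\zeta)$, and integrate again. Let $\eps''=\eps/(1-\theta)^2$ and $q(\eps)=\Delta_\eps/\eps$. Since $\|\Psi\|_K\le C$, we obtain
\[
q(\eps)\le q_*+o(1)\big(1+q(\eps'')\big),\qquad q_*=\frac{-E_1+C\nu+C\kappa/\theta}{(1-\theta)^2}.
\]
In particular $q(\eps)\le q_*+1+\frac12q(\eps'')$ for all $\eps$ below some $\eps_1$. By \eqref{eq:coer}, $q$ is bounded on $[\eps_1,1]$. Iterating until the argument exceeds $\eps_1$ shows that $q$ is bounded on $(0,1]$. Hence $\limsup_{\eps\to0}q(\eps)\le q_*$. Let $\kappa,\nu\to0$, and then $\theta\to0$.
\end{proof}

\section{Concrete Models}\label{sec:models}

\subsection{The Nelson and polaron models}

We have to verify (G). In both models $V_z$ is multiplication by a real function. For $z$ in a bounded set, this function is bounded in $L^1(B(X,1))$ uniformly in $X$. In case (b) this follows from Plancherel's theorem applied to the part $|k|>1$. For bosons, replacing $|\psi|^2$ by its symmetrization does not raise the energy. So $h_z\ge0$ and \eqref{eq:sq} hold on all of $L^2(\R^{dN})$.

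Suppose that (G) fails. Then there are $z_n\in\MM_{1/n}$ and real two-dimensional subspaces of $\mathscr X$ on which $h_{z_n}\le1/n$. By the intermediate value theorem, each of these subspaces contains a unit vector whose positive and negative parts have the same norm. Normalizing the two parts gives $\varphi_n,\varphi_n'\ge0$ with
\begin{equation}\label{eq:split}
\varphi_n\varphi_n'=0,\qquad h_{z_n}[\varphi_n]+h_{z_n}[\varphi_n']\to0,\qquad\|\varphi_n\|_K+\|\varphi'_n\|_K\le C .
\end{equation}
We rule this out with the following lemma, whose proof uses Moser's logarithmic test function.

\begin{lemma}[Positivity of limits]\label{lem:pos}
Let $X_n\in\R^{dN}$ satisfy $\sup_n\int_{B(X_n,R)}\WW<\infty$ for every $R$. If $\varphi_n(\cdot+X_n)\to\varphi\ne0$ in $L^2_{\rm loc}$, then $\varphi>0$ a.e. The same holds for $\varphi_n'$.
\end{lemma}

\begin{proof}
After a translation we may take $X_n=0$, with $\WW$ depending on $n$. Let $\eta\in C_c^\infty$ be real and let $\xi>0$. The functions $\eta^2/(\varphi_n+\xi)$ are bounded in the form norm. Since $h_{z_n}\ge0$, the Cauchy--Schwarz inequality gives $h_{z_n}[\eta^2/(\varphi_n+\xi),\varphi_n]\to0$. With $l_n=\log(\varphi_n+\xi)$, this reads
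\[
\int\eta^2|\nabla l_n|^2=2\int\eta\nabla\eta\cdot\nabla l_n+\int\big(\WW+V_{z_n}-e(z_n)\big)\frac{\eta^2\varphi_n}{\varphi_n+\xi}+o(1).
\]
Hence $\|\eta\nabla\log(\varphi+\xi)\|\le C_\eta$, uniformly in $\xi$. By Poincar\'e's inequality, the variance of $\log(\varphi+\xi)$ on any ball stays bounded as $\xi\to0$. So $\{\varphi=0\}$ and $\{\varphi>0\}$ cannot both have positive measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trap} in cases (a) and (b)]
If (G) failed, then by compactness $\varphi_n$ and $\varphi_n'$ would converge in $L^2$ along a subsequence. Both limits would be positive a.e.\ by Lemma~\ref{lem:pos}, contradicting \eqref{eq:split}. So (G) holds.

Let $z_n\in\MM_{1/n}$. Along a subsequence, $\psi_{z_n}$ converges in $L^2$. Then $B_{\psi_{z_n}}$ converges in $\hh$; in case (b) we use that the terms $\ell\ge1$ are $O(\Lambda^{-1/2})$ with $\Lambda$ arbitrary. By \eqref{eq:sq}, $z_n$ converges to some $z$, which lies in $\MM$. For fixed $t<1$, \eqref{eq:cont} gives
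\[
\Hf-t\TT_{z_n}\ge t(\Hf-\TT_z)-o(1)\eps\qquad\text{as }n\to\infty .
\]
As $\BB\le0$, it follows that $\liminf_n\BB_t(z_n)\ge\BB(z)$. Hence $E_1\ge\inf_\MM\BB$. Conversely, $\BB=\inf_{t<1}\BB_t$ and $\MM\subset\MM_\delta$ give $E_1\le\inf_\MM\BB$. The theorem now follows from Lemma~\ref{lem:stab} and Propositions~\ref{pro:up}(i) and \ref{pro:low}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ti}]
For a translation invariant coupling, $B_\psi=\omega^{-1/2}\lambda_0\,\widehat n_\psi$. Here $n_\psi$ is the one-particle density, of mass $N$, and $\widehat n(k)=\int e^{-ik\cdot x}n(x)\dd x$. We assume \eqref{eq:split} and derive a contradiction.

(i) Fix a large $L$. Call $Y\in\R^{dN}$ \emph{good} for $\varphi_n$ if $\eta_Y\varphi_n\ne0$ and
\[
h_{z_n}[\eta_Y\varphi_n]\le4L^{-2}\|\nabla\eta\|^2\|\eta_Y\varphi_n\|^2 .
\]
Define good points for $\varphi'_n$ in the same way. By \eqref{eq:IMS} and Markov's inequality, for large $n$ the good points carry at least half of the probability measure $\|\eta_Y\varphi_n\|^2\dd Y$, and likewise for $\varphi_n'$.

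Let $Y=(y_j)$ and $Y'=(y_j')$ each be good for one of the two functions. Let $\psi,\psi'$ be the corresponding normalized localized functions. For large $n$, \eqref{eq:sq} gives
\begin{equation}\label{eq:close}
\|B_\psi-B_{\psi'}\|\le C/L .
\end{equation}
We claim that $Y'$ lies within a distance $R$, depending only on $L$ and $N$, of a permutation of $Y$.

Fix a Schwartz function $g_0$ with $g_0(0)=1$ and with $\widehat g_0$ supported in $1\le|k|\le2$. Fix a large number $A$, depending only on $N$ and $g_0$. The $2N$ points $y_j,y_j'$ have fewer than $2N^2$ mutual distances. So one of the intervals $(A^{2i}L,A^{2i+2}L)$, $0\le i<2N^2$, contains none of them. Put $L'=A^{2i+1}L$. The points then fall into clusters of diameter at most $L'/A$, at mutual distance at least $AL'$.

Let $x_0$ be one of the points, and put $g(x)=g_0((x-x_0)/L')$. Let $J$ be the number of $y_j$ minus the number of $y_j'$ in the cluster of $x_0$. The $j$-th particle is supported in $B(y_j,L)$ in the state $\psi$, and in $B(y'_j,L)$ in the state $\psi'$. Hence
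\[
\int g\,(n_\psi-n_{\psi'})=J+O(N/A).
\]
On the other hand, by \eqref{eq:LR} and \eqref{eq:close}, as $L\to\infty$,
\[
\Big|\int g\,(n_\psi-n_{\psi'})\Big|\le C\,\big\|\widehat g\,\omega^{1/2}/\lambda_0\big\|\,\|B_\psi-B_{\psi'}\|=o(1)\,L'/L=o(1).
\]
So $J=0$ for every cluster if $A$ and then $L$ are large. This proves the claim.

Let $X_n$ be any good point. By the claim and by symmetry, both $\varphi_n$ and $\varphi_n'$ have mass at least $1/(2N!)$ in $B(X_n,R+L)$. Along a subsequence, their translates converge in $L^2_{\rm loc}$ to non-zero limits. Lemma~\ref{lem:pos} then contradicts \eqref{eq:split}.

(ii) Since $\II$ is continuous and $\II(0)>\eqc$, we have $\liminf\|z_n\|>0$. By \eqref{eq:sq}, $\liminf\|B_{\varphi_n}\|>0$ and $B_{\varphi_n}-B_{\varphi'_n}\to0$. In case (b) we discard the part $|k|>\Lambda$, which is $O(\Lambda^{-1/2})$. In both cases we get
\[
\iint w(x-x')\,\varphi_n(x)^2\varphi_n(x')^2\dd x\dd x'\ge c>0,
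\]
where $w$ is the Fourier transform of an integrable function and so vanishes at infinity. Thus $\varphi_n$ keeps a positive mass in some ball of fixed radius. After translations and extraction, $\varphi_n\to\varphi\ne0$ and $\varphi_n'\to\varphi'$ in $L^2_{\rm loc}$.

The Fourier transforms of $\varphi_n^2-\varphi_n'^2$ converge weak-$*$ in $L^\infty$ to that of $\varphi^2-\varphi'^2$. Multiplied by $\omega^{-1/2}\lambda_0$, they tend to zero in $L^2$. Since $\lambda_0\ne0$ a.e., we get $\varphi=\varphi'$. This contradicts $\varphi\varphi'=0$.

Finally, \eqref{eq:IMS} provides a normalized $\psi$, supported in a ball of radius $L$, with $\KK[\psi]\le\inf\spec\KK+CL^{-2}$. We have $|\widehat n_\psi|\ge\frac12$ for $|k|\le1/L$, so \eqref{eq:LR} gives $L^2\|B_\psi\|^2\to\infty$ as $L\to\infty$. By \eqref{eq:sq}, $\eqc<\inf\spec\KK$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:fail}]
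For normalized $\psi$ we have $\int|k|^{2-d}|\widehat n_\psi|^2\dd k\le C\|\nabla\psi\|^2$. For $d=3$ this is Hardy's inequality. For $d=2$ it is the bound $\|\psi\|_4^4\le C\|\nabla\psi\|^2$. For $d=1$ it follows from
\[
\|n_\psi\|_2\|n_\psi'\|_2\le2\|\psi\|_\infty^2\|\psi'\|_2\le2\|\psi'\|_2^2 .
\]
So $\|B_\psi\|^2\le\|\nabla\psi\|^2$ for small $\alpha$, and $\eqc=0$.

We use the trial state of Lee, Low and Pines \cite{LLP}. At the point $x$, it is a real function $\psi(x)$ times the normalized coherent state on which $a(k)=f(k)e^{-ik\cdot x}$, where $f=-\sqrt\eps\,\lambda_0/(k^2+\eps)$. Since $f$ is even, its energy is
\[
\|\nabla\psi\|^2+\int(k^2+\eps)f^2\dd k+2\sqrt\eps\int f\lambda_0\dd k=\|\nabla\psi\|^2-\tfrac12\alpha^2|\mathbb S^{d-1}|\,\eps\log(1+1/\eps).
\]
Let $\|\nabla\psi\|\to0$.
\end{proof}

\subsection{The Pauli-Fierz model}

\begin{proof}[Proof of Theorem~\ref{thm:trap} in case (c)]
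The operators $\phi(f_\ell(X))$ are symmetric on Fock space. So the diamagnetic inequality
\[
(2m_j)^{-1/2}\big|\partial_\ell\|\Psi(X)\|\big|\le\big\|\big((D_\ell+\phi(f_\ell))\Psi\big)(X)\big\|
\]
holds, and so does its classical counterpart. It follows that
\[
\eqc=\inf\spec\KK,\qquad\MM=\{0\},\qquad H_\eps\ge\eqc+\Hf .
\]
The isolated eigenvalue $\eqc$ of $\KK$ is simple. Otherwise there would be a sign-changing eigenfunction, and the proof of Lemma~\ref{lem:pos}, applied to its positive and negative parts, would give a contradiction. Proposition~\ref{pro:up}(i) now gives the upper bound, and it also shows that $\BB(0)\ge0$.

For the lower bound, let $\Psi$ be normalized with $H_\eps[\Psi]\le E_\eps+\eps^2\le\eqc+C\eps$. Then $\nf\Psi^2\le C\eps$ and $\|\Psi\|_K\le C$. By Lemma~\ref{lem:ims} and $H_\eps\ge\eqc$,
\[
E_\eps-\eqc\ge(H_\eps-\eqc)[\chi_1\Psi]-C_r\eps^{3/2}.
\]
Write $\chi_1\Psi=\psi_0\otimes\Xi+\Psi^\perp$. We have $(\Theta_0+\TT_0)[\Xi]\le C\nf\Xi^2\le C\eps$. So \eqref{eq:fesh} gives, for small $\eps$,
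\[
(H_\eps-\eqc)[\chi_1\Psi]\ge\eps\BB(0)\|\Xi\|^2+cr\|\Psi^\perp\|^2-Cr\eps\ge\eps\BB(0)\|\chi_1\Psi\|^2-Cr\eps .
\]
Since $\|\chi_1\Psi\|^2\ge1-C_r\eps$, we conclude by letting $\eps\to0$ and then $r\to0$.
\end{proof}

\end{document}
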